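\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\dist}{dist}

\title{Exact Optimization on Hyperbolic Scale-Free Networks\\ and a Threshold at Temperature One Half}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chauhan, Friedrich and Rothenberger showed that a power-law degree distribution makes \textsc{Minimum Dominating Set}, \textsc{Maximum Independent Set} and \textsc{Minimum Vertex Cover} approximable within a constant factor, but leaves them APX-hard. We show that on hyperbolic random graphs of low temperature all three problems can be solved \emph{exactly} in almost linear time, without access to the geometry.

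Let $\beta\in(2,3)$ be the power-law exponent and $T\in[0,1)$ the temperature. We find a minimum dominating set in time $n^{1+o(1)}$ whenever $T<\frac{\beta-2}{\beta-1}$. To our knowledge, no polynomial bound was known even for $T=0$. For independent set and vertex cover, where a polynomial bound was known only for $T=0$, our running time is $n^{1+o(1)}$ for $T<1/2$, polynomial for $T=1/2$, and $\exp(O(n^{2-1/T}\log^4 n))$ for $T>1/2$. These three bounds hold even if an adversary may delete any edges outside a random $\eps$-fraction.

Against this adversary, for small $\eps$, both the threshold and the exponent are optimal. For every $T>1/2$ there is no polynomial-time algorithm unless $\mathrm{NP}\subseteq\mathrm{BPP}$, and the exponent $2-1/T$ cannot be lowered under the randomized Exponential Time Hypothesis.
\end{abstract}

\section{Introduction}

Many large networks, from the Internet to friendship graphs, are scale-free: the fraction of vertices of degree $k$ decays like $k^{-\beta}$, usually with $2<\beta<3$. Classical NP-hard problems are often far easier on such networks than worst-case theory predicts. For example, solvers built on reduction rules find minimum vertex covers of many very large real networks~\cite{AI16}.

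One possible explanation is the degree distribution itself. Brach et al.~\cite{BCLS16} described it by deterministic conditions, the power-law bounded (PLB) properties. Chauhan, Friedrich and Rothenberger~\cite{CFR16} verified these properties for the common random models, including hyperbolic random graphs. They also proved that greedy algorithms achieve constant approximation ratios for dominating set, independent set and vertex cover on PLB networks, and that the three problems stay APX-hard there. So the PLB properties explain approximate solvability, but they cannot explain exact solvability.

A natural candidate for the missing ingredient is geometry. In the hyperbolic random graphs of Krioukov et al.~\cite{KPKVB10}, vertices are random points of the hyperbolic plane, and nearby points tend to be adjacent. A temperature $T$ measures how far the edges deviate from the geometry. At $T=0$ the distances determine the graph. For this case Bl\"asius et al.~\cite{BFFK20} showed that vertex cover is solvable in polynomial time.

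Real networks do not follow a geometry perfectly, and they are fitted with positive temperature~\cite{BPK10}. This leaves three questions. Is dominating set tractable as well? Can the running time be close to linear? And how much noise does tractability survive?

\section{Our Contribution}

We answer the first two questions positively. For independent set and vertex cover we answer the third with a sharp threshold in a semi-random model. Throughout, $\beta\in(2,3)$, $T\in[0,1)$ and the average degree are arbitrary constants. An event holds \emph{with high probability} (w.h.p.) if it fails with probability $n^{-\Omega(1)}$. Our algorithms are deterministic, receive only the graph, and return an optimal solution on every input. Only their running time depends on the model.

\medskip\noindent\textbf{Dominating Set:}
\textsc{Minimum Dominating Set} (MDS) asks for a smallest vertex set that meets every closed neighborhood. On hyperbolic random graphs the greedy algorithm is a constant-factor approximation~\cite{CFR16}. The best exact bound we know of is $2^{O(n^{(3-\beta)/2})}$ for $T=0$, which follows from the treewidth bound of~\cite{BFK16}. Kisfaludi-Bak~\cite{KB20} gave quasi-polynomial algorithms for hyperbolic disks of constant radius, but in our setting the radius is logarithmic.

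\begin{theorem}\label{thm:ds}
On hyperbolic random graphs with $T<\frac{\beta-2}{\beta-1}$, MDS can w.h.p.\ be solved exactly in time $n^{1+O(1/\log\log n)}$.
\end{theorem}

\noindent\textbf{Independent Set and Vertex Cover:}
\textsc{Minimum Vertex Cover} (MVC) asks for a smallest vertex set that meets every edge. Its complement solves \textsc{Maximum Independent Set} (MIS). For $T=0$, MVC has an exact polynomial-time algorithm~\cite{BFFK20} and a $(1+o(1))$-approximation in near-linear time~\cite{BFK21}. Given the coordinates, MIS is polynomial on all hyperbolic uniform disk graphs of logarithmic radius~\cite{BHKWW24}. These results all use that the distances determine the edges.

We allow both random and adversarial noise, in the spirit of Blum and Spencer~\cite{BS95}. Fix $\eps\in(0,1]$ and \emph{freeze} each edge of the hyperbolic random graph $G$ independently with probability $\eps$. A spanning subgraph of $G$ is \emph{admissible} if it contains all frozen edges. In the \emph{$\eps$-semi-random model}, an adversary who sees everything chooses an admissible subgraph as the input. For $\eps=1$ this is the usual model.

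\begin{theorem}\label{thm:vc}
For every $\eps\in(0,1]$, w.h.p.\ MVC and MIS can be solved exactly on all admissible subgraphs of a hyperbolic random graph in time
\[
n^{1+o(1)}\ \text{ if } T<\tfrac12,\qquad
n^{O(1)}\ \text{ if } T=\tfrac12,\qquad
2^{O(n^{2-1/T}\log^4 n)}\ \text{ if } T>\tfrac12 .
\]
\end{theorem}

The proof also shows that the greedy algorithm for MVC makes no mistake until the largest remaining degree is logarithmic.

\begin{theorem}\label{thm:greedy}
For every $T<1$ and $\eps\in(0,1]$ there is a constant $C$ such that w.h.p., in every admissible subgraph, every vertex of degree at least $C\log n$ belongs to every minimum vertex cover.
\end{theorem}

\noindent\textbf{Hardness:}
In the semi-random model, neither the threshold nor the exponent of Theorem~\ref{thm:vc} can be improved. We assume rational parameters here, so that the model can be sampled.

\begin{theorem}\label{thm:hard}
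Let $1/2<T<1$ and let $\eps>0$ be sufficiently small. Suppose that an algorithm solves MDS, MIS or MVC in the $\eps$-semi-random model with probability at least $2/3$ against every adversary. If it runs in polynomial time, then $\mathrm{NP}\subseteq\mathrm{BPP}$. If it runs in time $2^{o(n^{2-1/T}/\log^5 n)}$, then the randomized Exponential Time Hypothesis (ETH) fails.
\end{theorem}

\begin{table}[t]
\centering
\begin{tabular}{llll}
\toprule
\textbf{Problem}&\textbf{Temperature}&\textbf{Earlier bound}&\textbf{This paper}\\
\midrule
MDS&$T=0$&$2^{O(n^{(3-\beta)/2})}$ \cite{BFK16}&$n^{1+o(1)}$\\
MDS&$0<T<\frac{\beta-2}{\beta-1}$&--&$n^{1+o(1)}$\\
MIS, MVC&$T=0$&$n^{O(1)}$ \cite{BFFK20}&$n^{1+o(1)}$\\
MIS, MVC&$0<T<1/2$&--&$n^{1+o(1)}$\\
MIS, MVC&$T=1/2$&--&$n^{O(1)}$\\
MIS, MVC&$1/2<T<1$&--&$\exp(n^{2-1/T+o(1)})$\\
\bottomrule
\end{tabular}
\caption{Time needed for an exact solution on hyperbolic random graphs. The new bounds for MIS and MVC also hold in the semi-random model, where the last one is tight for small $\eps$ under randomized ETH.}
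\end{table}

Two cases remain open. Theorem~\ref{thm:hard} uses the adversary, so it does not give hardness of the purely random model. We also do not know whether the temperature bound in Theorem~\ref{thm:ds} is optimal.

\medskip\noindent\textbf{Methods:}
We follow the plan of~\cite{BFFK20}: apply a reduction rule, then show that what remains has small treewidth. That paper uses containment of neighborhoods. For MDS we use containment to discard constraints instead of vertices, and we control the heavy vertices for which containment fails. For MVC we use the linear programming reduction of Nemhauser and Trotter~\cite{NT75}. Our main tool there is the Witness Lemma (Lemma~\ref{lem:witness}). It shows that a well-spread set of vertices survives this reduction with probability exponentially small in its total weight, which removes the heavy tail of the degree distribution.

What remains behaves like one-dimensional long-range percolation with exponent $1/T$, for which the exponent $2$ is known to be critical~\cite{NS86}. The hardness proof adapts the block renormalization from that theory. It also uses a minor-finding argument of Plotkin, Rao and Smith~\cite{PRS94}, in the form due to Krivelevich and Nenadov (see~\cite{Kri19}).

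\section{Preliminaries and Notation}

We write $N[v]$ for the closed neighborhood of $v$, $N(Z)$ for the set of neighbors of $Z$ outside $Z$, and $\tw$ for treewidth. Let
\[
L=\ln n\qquad\text{and}\qquad \kappa=\frac{\ln n}{\ln\ln n}.
\]
Constants may depend on the parameters of the model, and $n$ is assumed to be large.

\begin{definition}[Hyperbolic random graph~\cite{KPKVB10}]
Fix $\alpha\in(1/2,1)$, $C_H\in\mathbb R$ and $T\in[0,1)$, and let $R=2\ln n+C_H$. Each of $n$ vertices independently receives a uniform angle $\varphi_v$ and a radius $r_v\in[0,R]$ with density $\alpha\sinh(\alpha r)/(\cosh(\alpha R)-1)$. Let $\sigma_{uv}=e^{(d(u,v)-R)/2}$, where $d$ is the hyperbolic distance. Given these coordinates, each pair $uv$ is an edge independently with probability $p_{uv}=1/(1+\sigma_{uv}^{1/T})$. For $T=0$ we set $p_{uv}=1$ if $\sigma_{uv}\le1$ and $p_{uv}=0$ otherwise. The power-law exponent is $\beta=2\alpha+1$.
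\end{definition}

From now on $G$ denotes this graph. As in~\cite{BKL19}, we give $v$ the \emph{weight} $w_v=e^{(R-r_v)/2}\ge1$ and the \emph{position} $n\varphi_v/2\pi$ on a circle of length $n$. The word distance refers to this circle, and $|uv|$ is the distance of $u$ and $v$. The integer points cut the circle into \emph{unit arcs}.

Let $\gamma=\beta-1\in(1,2)$. We use two auxiliary constants, $\lambda\in(1,\gamma)$ and $\delta>1$ with $\delta T\le1$. Their values are specified where they matter.

\begin{lemma}\label{lem:est}
For $t\ge1$ we have $\Pr[w_v\ge t]\le t^{-\gamma}$, with asymptotic equality for fixed $t$. Moreover,
\begin{gather}
p_{uv}=O\big(\min\{1,(w_uw_v/|uv|)^\delta\}\big),\label{eq:upper}\\
1-p_{uv}\le\sigma_{uv}^\delta,\qquad
\sigma_{uv}=O\Big(\frac{|uv|}{w_uw_v}+\frac{w_u}{nw_v}+\frac{w_v}{nw_u}\Big).\label{eq:lower}
\end{gather}
There is a constant $c_1\in(0,1/2]$ such that
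\begin{equation}\label{eq:near}
p_{zv}\ge1/2\quad\text{whenever } w_z\le2,\ w_v\le n^{1/\lambda}\text{ and }|zv|\le c_1w_v.
\end{equation}
\end{lemma}

\begin{proof}
For $t\le e^{R/2}$ the probability is $\sinh^2(\alpha R/2-\alpha\ln t)/\sinh^2(\alpha R/2)$, which gives the first claim. The definition of $p_{uv}$ gives $p_{uv}\le\sigma_{uv}^{-\delta}$ and $1-p_{uv}\le\sigma_{uv}^{\delta}$. With $\varphi=2\pi|uv|/n$, the law of cosines reads
\[
\cosh d(u,v)=\cosh(r_u-r_v)+(1-\cos\varphi)\sinh r_u\sinh r_v .
\]
Substitute $e^{r_v}=e^R/w_v^2$, $e^R=\Theta(n^2)$ and $1-\cos\varphi=\Theta(\varphi^2)$. This gives~\eqref{eq:lower}. If $r_u,r_v\ge1$, it also gives $\sigma_{uv}=\Omega(|uv|/(w_uw_v))$ and hence~\eqref{eq:upper}. If one radius is below $1$, then $w_uw_v=\Omega(n)$ and~\eqref{eq:upper} is trivial. Finally, for small $c_1$ the conditions in~\eqref{eq:near} imply $\sigma_{zv}\le1$.
\end{proof}

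Since $\E w_u=O(1)$ and $\delta>1$, a vertex $v$ has expected degree $O(w_v)$. By~\eqref{eq:near}, its expected degree is $\Omega(w_v)$ if $w_v\le n^{1/\lambda}$.

A \emph{configuration} is an event on a fixed number of vertices that is determined by their coordinates and the edges among them.

\begin{lemma}\label{lem:tail}
Let $X$ be one of the following:
\begin{enumerate}[(i)]
\item a sum of indicators with $\E X\le\mu$, where the indicators are functions of independent variables and each variable affects at most four of them;
\item the maximum number of vertex-disjoint occurrences of a configuration that has at most $\mu$ occurrences in expectation.
\end{enumerate}
Then $\Pr[X\ge s]\le(e\mu/s)^{s/4}$ for $s\ge e\mu$. In particular, with probability $1-n^{-10}$ we have $X=O(\mu+L)$, and even $X=O(\kappa)$ if $\mu\le L^{1-\Omega(1)}$.
\end{lemma}

\begin{proof}
In case (i), Finner's generalized H\"older inequality~\cite{Fin92} gives $\E e^{\theta X}\le\prod_i(\E e^{4\theta X_i})^{1/4}\le\exp(\mu(e^{4\theta}-1)/4)$. Apply Markov's inequality with $e^{4\theta}=s/\mu$. In case (ii), occurrences on disjoint vertex sets are independent, so $\Pr[X\ge j]\le\mu^j/j!$ for every integer $j$ (cf.~\cite{ET90}).
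\end{proof}

The endpoints of a maximal matching cover all edges. So (ii) also bounds the number of vertices needed to cover all edges of a given kind. Let $M=C_0L$, where $C_0$ is a sufficiently large constant.

\begin{lemma}\label{lem:typical}
W.h.p.\ the following hold.
\begin{enumerate}[(a)]
\item All weights are at most $n^{1/\lambda}$, and every unit arc contains $O(\kappa)$ vertices.
\item For every integer point $x$ and all powers of two $1\le t,y\le n$, there are $O(yt^{-\gamma}+L)$ vertices of weight at least $t$ within distance $y$ of $x$.
\item For every vertex $z$ and every $s\ge L$, there are $O(s)$ vertices $u$ with $|uz|\le sw_u$.
\item Every vertex $v$ has degree $O(w_v+L)$. Its degree is at most $L$ if $w_v\le2$, and more than $L$ if $w_v\ge M$. The graph has $O(nL)$ edges.
\end{enumerate}
\end{lemma}

\begin{proof}
A weight above $n^{1/\lambda}$ occurs with probability at most $n^{1-\gamma/\lambda}$. All counts and degrees are binomial, after conditioning on the coordinates of $z$ or $v$. They are bounded by Lemma~\ref{lem:tail} and Chernoff's bound. In (c) it suffices to consider powers of two. Finally, (a) and (b) give $\sum_vw_v=O(n)$, which bounds the number of edges.
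\end{proof}

A pair $uv$ \emph{crosses} a point $x$ if $x$ lies on the shorter arc between $u$ and $v$. In this case $|uv|=\dist(u,x)+\dist(v,x)$.

\begin{lemma}\label{lem:cut}
Assume Lemma~\ref{lem:typical}(a). Let $K$ be a subgraph of $G$ such that, for every integer point $x$, the edges of $K$ crossing $x$ can be covered by $b$ vertices. Then $\tw(K)=O(b+\kappa)$.
\end{lemma}

\begin{proof}
Let $W\subseteq V(K)$, and let $x\ge1$ be the least integer such that the arc $[0,x]$ contains at least half of $W$. Delete the covers at $0$ and at $x$, and all vertices in $[x-1,x]$. Every remaining component lies in $[0,x-1]$ or in $[x,n]$, so it contains at most half of $W$. A graph in which every vertex set $W$ has such a balanced separator of size $s$ has treewidth $O(s)$~\cite[Section~7.6]{CFK15}.
\end{proof}

\section{Hyperbolic Random Graphs and their Reduced Graphs}

In this section we define two reduced graphs, one for MDS and one for MIS and MVC, and bound their treewidth. Section~\ref{sec:alg} turns these bounds into algorithms.

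\subsection*{Redundant Vertices}

\begin{definition}
A vertex $v$ is \emph{redundant} if there is a vertex $z$ with $N[z]\subseteq N[v]$ and $\deg(z)\le L<\deg(v)$. The graph $G^-$ arises from $G$ by deleting all edges between two redundant vertices.
\end{definition}

In this subsection $T<\frac{\beta-2}{\beta-1}=1-1/\gamma$. We can therefore choose $\delta$ and $\lambda$ with
\begin{equation}\label{eq:choice}
\delta(1-1/\lambda)>1 .
\end{equation}
Since $\lambda<2$, this implies $\delta>2$. We first show that heavy vertices are likely to be redundant.

\begin{lemma}\label{lem:proxy}
W.h.p.\ the coordinates are such that we can assign distinct vertices $z(v)$ of weight at most $2$ to the vertices $v$ of weight at least $M$, with
\[
\Pr\big[N[z(v)]\not\subseteq N[v]\ \big|\ \text{coordinates}\big]=O\big((L/w_v)^{\delta-1}+1/n\big).
\]
\end{lemma}

\begin{proof}
Partition the circle into windows, each consisting of between $CL$ and $2CL$ unit arcs, where $C$ is a large constant. Consider a window of $a$ unit arcs. Since $\Pr[w_u\le2]\ge1/2$, the probability that fewer than $a/10$ of them contain a vertex of weight at most $2$ is at most $\binom{a}{\lfloor a/10\rfloor}e^{-0.45a}\le e^{-a/10}$. So w.h.p.\ every window has $\Omega(L)$ such vertices in distinct unit arcs. Call them its \emph{candidates}. By Lemma~\ref{lem:tail}, w.h.p.\ every window contains $O(L)$ vertices, of which only $O(\kappa)$ have weight at least $M$.

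For a vertex $u$ at distance $y$ from a window, the sum of $\min\{1,|uz|^{-\delta}\}$ over the candidates $z$ of this window is $O((1+y)^{1-\delta})$. Summing over all $u$ gives $O(L)$, because $\delta>2$. Hence half of the candidates satisfy
\begin{equation}\label{eq:quiet}
\sum_u\min\{1,|uz|^{-\delta}\}=O(1).
\end{equation}
As $\kappa=o(L)$, each $v$ of weight at least $M$ can receive its own such candidate $z=z(v)$ from its window. Then $|zv|=O(L)$.

Assume Lemma~\ref{lem:typical}(a) and (c). Put $\xi_u=\max\{1,|uz|/w_u\}$ and $\zeta=L/w_v+w_v/n$. By~\eqref{eq:upper} we have $p_{uz}=O(\xi_u^{-\delta})$. By~\eqref{eq:lower} and $|uv|\le|uz|+O(L)$ we have $\sigma_{uv}=O(\xi_u/w_v+\zeta/w_u)$. Therefore
\[
p_{uz}(1-p_{uv})=O\Big(\max\{\xi_u,w_v\}^{-\delta}+\zeta^\delta\min\{1,|uz|^{-\delta}\}\Big).
\]
Sum this over $u\notin\{z,v\}$. The first term contributes $O(w_v^{1-\delta})$ by Lemma~\ref{lem:typical}(c), and the second contributes $O(\zeta^\delta)$ by~\eqref{eq:quiet}. Also $1-p_{zv}=O(\zeta^\delta)$. So containment fails with probability $O(w_v^{1-\delta}+\zeta^\delta)$. The claim follows, since $w_v\ge L$ and $(w_v/n)^\delta\le1/n$ by~\eqref{eq:choice}.
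\end{proof}

\begin{theorem}\label{thm:dswidth}
If $T<\frac{\beta-2}{\beta-1}$, then w.h.p.\ $\tw(G^-)=O(\kappa)$.
\end{theorem}

\begin{proof}
We apply Lemma~\ref{lem:cut}, so fix an integer point $x$. Let $\eta=\frac{\lambda-1}{2\delta}$ and $\rho=L^{1-\eta}$. Call a vertex $v$ \emph{close} if $\dist(v,x)\le\rho w_v^\lambda$, and \emph{far} otherwise. Since $\E w_v^\lambda=O(1)$, the expected number of close vertices is $O(\rho)$. So w.h.p.\ there are $O(\kappa)$ of them for every $x$. We put them into the cover. It remains to cover the crossing edges between far vertices.

Condition on coordinates that satisfy Lemma~\ref{lem:typical}(a)--(c) and Lemma~\ref{lem:proxy}. For a far vertex $v$ we define two events.
\begin{itemize}
\item $A_v$ is the event $N[z(v)]\not\subseteq N[v]$ if $w_v\ge M$, and the sure event otherwise.
\item $B_v$ is the event that $v$ has an edge to a far vertex that crosses $x$.
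\end{itemize}
By Lemma~\ref{lem:typical}(d), w.h.p.\ $v$ is redundant whenever $A_v$ fails. Every edge of $G^-$ has an endpoint that is not redundant. So the far vertices $v$ for which $A_v\cap B_v$ holds complete the cover. Let $X$ be their number.

Once the edges not incident with $v$ are fixed, $A_v$ is decreasing and $B_v$ is increasing in the edges at $v$. Moreover, $B_v$ depends only on the edges at $v$. Harris' inequality thus gives $\Pr[A_v\cap B_v]\le\Pr[A_v]\Pr[B_v]$. Put $q_v=\min\{1,(L/w_v)^{\delta-1}\}$, so that $\Pr[A_v]=O(q_v+1/n)$. Let $F_y$ be the set of far vertices within distance $y$ of $x$. We group the crossing pairs by $|uv|\in(y/2,y]$, where $y\ge\rho$ is a power of two. Then~\eqref{eq:upper} yields
\[
\E X=O(1)+O\Big(\sum_{y}y^{-\delta}\sum_{u\in F_y}w_u^\delta\sum_{v\in F_y}q_vw_v^\delta\Big).
\]

Let $t$ be a power of two. The set $F_y$ contains a vertex of weight at least $t$ only if $yt^{-\lambda}\ge\rho$. In this case it contains $O(L^\eta yt^{-\lambda})$ such vertices, by Lemma~\ref{lem:typical}(b). Summing over $t$ and using $1<\lambda<\delta$, we obtain
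\begin{align*}
\sum_{u\in F_y}w_u^\delta&=O\Big(L^\eta y\sum_{t\le(y/\rho)^{1/\lambda}}t^{\delta-\lambda}\Big)=O\big(L\,(y/\rho)^{\delta/\lambda}\big),\\
\sum_{v\in F_y}q_vw_v^\delta&=O\Big(L^\eta y\sum_t\min\{t^{\delta-\lambda},L^{\delta-1}t^{1-\lambda}\}\Big)=O\big(L^{\eta+\delta-\lambda}y\big).
\end{align*}
Hence
\[
\E X=O(1)+O\Big(L^{1+\eta+\delta-\lambda}\rho^{1-\delta}\sum_y(y/\rho)^{1-\delta+\delta/\lambda}\Big).
\]
The last sum is $O(1)$ by~\eqref{eq:choice}. So $\E X=O(L^{2-\lambda+\eta\delta})=O(L^{1-(\lambda-1)/2})$.

The event $A_v\cap B_v$ depends only on pairs that contain $v$ or $z(v)$. Since the vertices $z(v)$ are distinct, each pair affects at most four events. Lemma~\ref{lem:tail}(i) gives $X=O(\kappa)$ with probability $1-n^{-10}$, and a union bound over $x$ finishes the proof.
\end{proof}

\subsection*{Witness-Free Sets}

Now let $T<1$ and $\eps\in(0,1]$ be arbitrary.

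\begin{definition}
A \emph{witness} for a vertex set $U$ is an independent set $Z$ of $G$ such that $|N(Z)|<|Z|/2$ and every vertex of $Z$ has a frozen edge to $U$. A set without a witness is \emph{witness-free}.
\end{definition}

Subsets of witness-free sets are witness-free. We will see in Section~\ref{sec:alg} that the vertices which survive the linear programming reduction form a witness-free set.

\begin{lemma}[Witness Lemma]\label{lem:witness}
There are constants $D,h,c>0$ with the following property. Let $U$ be a set of at most $n/2$ vertices, $U\neq\emptyset$. Condition on their coordinates, with weights at most $n^{1/\lambda}$, and on the edges among them. Suppose we are given $s$ disjoint arcs of length $D$, called cells, each of which lies within distance $c_1w_v$ of some $v\in U$, its owner. Then
\[
\Pr[U\text{ is witness-free}]=O(\sqrt n)\,e^{-c(s-h|U|)}.
\]
\end{lemma}

\begin{proof}
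We may assume $s\ge h|U|$. Replace the $n-|U|$ other vertices by a Poisson number of vertices with this mean. The Poisson variable equals its mean with probability $\Omega(1/\sqrt n)$. So it suffices to bound the probability by $O(e^{-cs})$ in the new model, where the vertices outside $U$ form a Poisson process.

Let $D\ge2$. Ignoring the vertices of $U$, say that a cell \emph{succeeds} if the arc of length $1$ at its middle contains exactly one vertex $z$, and $z$ has weight at most $2$, no neighbor in the cell, and a frozen edge to the owner.

A unique vertex $z$ with $w_z\le2$ is present with probability $\Omega(1)$. Given $z$, its number of neighbors in the rest of the cell is Poisson, with mean $O(1)$ regardless of $D$. By~\eqref{eq:near}, the frozen edge exists with probability at least $\eps/2$. So the cells succeed independently, each with probability at least some constant $q>0$ that \emph{does not depend on $D$}. Let $Z_0$ consist of the vertices $z$ of the successful cells. With probability $1-e^{-\Omega(s)}$ we have $|Z_0|\ge qs/2$.

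Let $Y$ be the set of vertices outside $U$ that have a neighbor in $Z_0$. Condition on all coordinates, all edges inside cells, and all edges at $U$ together with their frozen status. This determines $Z_0$. A vertex $u\notin U$ can only be adjacent to $z\in Z_0$ if it lies outside the cell of $z$. By~\eqref{eq:upper}, the conditional probability of $u\in Y$ is therefore at most
\[
g(u)=\min\Big\{1,\ \sum_{J}C\big(w_u/\dist(u,x_J)\big)^\delta\Big\}.
\]
Here $J$ ranges over the cells that do not contain $u$, the point $x_J$ is the midpoint of $J$, and $C$ does not depend on $D$. Over the random coordinates,
\[
\E\sum_ug(u)\le s\int_{|y|\ge D/2}\E\min\{1,C(w/|y|)^\delta\}\,dy ,
\]
where $\Pr[w\ge t]=t^{-\gamma}$ for $t\ge1$. The integral over the whole line is finite, because $\E w<\infty$ and $\delta>1$. We fix $D$ so large that the right-hand side is at most $qs/1000$.

The value $g(u)\in[0,1]$ depends only on the coordinates of $u$. So Chernoff's bound for Poisson processes gives $\sum_ug(u)\le qs/200$ with probability $1-e^{-\Omega(s)}$. Each unexposed pair affects at most two of the events $u\in Y$. Lemma~\ref{lem:tail}(i) then gives $|Y|\le qs/20$ with probability $1-e^{-\Omega(s)}$.

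The set $Z=Z_0\setminus Y$ is independent and has at least $9qs/20$ vertices. Its neighbors lie in $Y\cup U$. With $h=20/q$ there are at most $qs/10$ of them, so $Z$ is a witness.
\end{proof}

\begin{lemma}\label{lem:heavy}
Let $m=L^{1/5}$ and $\ell=L^a$ for a constant $a\ge1$. W.h.p.\ every witness-free set $Q$ has the following properties.
\begin{enumerate}[(a)]
\item All vertices of $Q$ have weight less than $M$.
\item For every integer point $x$, the set $Q$ has $O(\kappa)$ vertices of weight at least $m$ within distance $\ell^2$ of $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:typical}(a) we only need to consider weights up to $n^{1/\lambda}$. A vertex of weight at least $M$ can own $\lfloor c_1M/D\rfloor$ cells. For large $C_0$ it is witness-free with probability at most $n^{-10}$. This proves (a).

For (b), partition the circle into windows of length between $c_1m/2$ and $c_1m$. Let $j=\lceil CL/m\rceil$ for a large constant $C$. Consider a set $U$ of $j$ vertices of weight at least $m$ that lie in distinct windows and have pairwise distance at most $2\ell^2$. Each of them can own $\Omega(m)$ cells in its window. Given its coordinates, $U$ is thus witness-free with probability at most $n^{-10}$. The expected number of such sets is at most $n(4\ell^2)^{j}=n^{1+o(1)}$, because $j\ln\ell=o(L)$. So w.h.p.\ all of them have witnesses, and the vertices counted in (b) occupy fewer than $j$ windows.

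Any $j$ fixed windows contain $O(jm^{1-\gamma})=O(L^{1-\gamma/5})$ vertices of weight at least $m$ in expectation. By Lemma~\ref{lem:tail} they contain $O(\kappa)$ such vertices with probability $1-n^{-10}$. There are only $n^{1+o(1)}$ ways to choose $x$ and $j$ windows near $x$, so (b) follows.
\end{proof}

\begin{theorem}\label{thm:vcwidth}
W.h.p.\ every witness-free set $Q$ satisfies
\[
\tw(G[Q])=\begin{cases}O(\kappa)&\text{if }T<1/2,\\ O(L)&\text{if }T=1/2,\\ O(n^{2-1/T}L^4)&\text{if }T>1/2.\end{cases}
\]
\end{theorem}

\begin{proof}
Choose $\delta>2$ if $T<1/2$, and $\delta=1/T$ otherwise. Assume Lemma~\ref{lem:heavy} with a sufficiently large constant $a\ge9$. We apply Lemma~\ref{lem:cut}, so fix an integer point $x$. In this proof, \emph{edge} means an edge of $G$ that crosses $x$ and has both weights below $M$. By Lemma~\ref{lem:heavy}(a), no other edges need to be covered. Each estimate below fails with probability $O(n^{-10})$, which allows a union bound over $x$.

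By~\eqref{eq:upper}, the expected number of edges with length in $[y_0,y_1]$ and both weights below $t$ is
\begin{equation}\label{eq:cross}
O\Big(\int_{y_0}^{y_1}y\min\{1,(t^2/y)^\delta\}\,dy\Big).
\end{equation}

\emph{Case $T>1/2$.} Here $\delta<2$, and the expected number of all edges is $O(M^{2\delta}n^{2-\delta})=O(n^{2-\delta}L^4)$. Lemma~\ref{lem:tail}(ii) gives the claim.

\emph{Short edges for $T\le1/2$.} Call an edge \emph{short} if its length is at most $\ell^2$, and \emph{long} otherwise. By Lemma~\ref{lem:heavy}(b), $O(\kappa)$ vertices cover the short edges of $G[Q]$ that have an endpoint of weight at least $m$. By~\eqref{eq:cross}, the expected number of short edges with both weights below $m$ is $O(m^4\ln\ell)=O(L^{0.9})$. So these are covered by $O(\kappa)$ vertices as well.

\emph{Long edges for $T<1/2$.} Their expected number is $O(M^{2\delta}\ell^{2(2-\delta)})$, which is $O(1)$ for large $a$. So $O(\kappa)$ vertices cover them.

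\emph{Long edges for $T=1/2$.} Now $\delta=2$. The expected number of long edges with an endpoint within distance $\ell$ of $x$ is $O(\ell\cdot M^4/\ell^2)=O(1)$, so $O(\kappa)$ vertices cover them. Call the other long edges \emph{remote}. It suffices to show that every matching of remote edges in $G[Q]$ has size $O(L)$.

Two disjoint remote edges \emph{clash} if an endpoint of one is within distance $M$ of an endpoint of the other. A vertex at distance $y$ from $x$ has $O(M^4/y)$ edges in expectation. So the expected number of clashing pairs is
\[
O\Big(\int_\ell^\infty M\,(M^4/y)^2\,dy\Big)=O(M^9/\ell)=O(1).
\]
By Lemma~\ref{lem:tail}(ii), every matching of remote edges becomes clash-free after we remove $O(\kappa)$ edges.

Let $U$ be the set of endpoints of a clash-free matching with $r\le n/4$ remote edges. These vertices have pairwise distance more than $M$. So each $v\in U$ can own $\lfloor c_1w_v/D\rfloor$ cells, and all these cells are disjoint. By the Witness Lemma, given the coordinates of $U$ and the matching, $U$ is witness-free with probability at most
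\[
O(\sqrt n)\prod_{v\in U}C'e^{-c'w_v}
\]
for constants $C',c'>0$. Disjoint pairs of vertices are independent. Hence the expected number of such matchings with witness-free $U$ is $O(\sqrt n)\,\mu^r/r!$, where
\[
\mu=O\Big(\big(\E[w_v^2e^{-c'w_v}]\big)^2\int_\ell^n\frac{dy}{y}\Big)=O(L).
\]
For $r=\lceil C''L\rceil$ with a large constant $C''$, this expectation is below $n^{-10}$.
\end{proof}

\section{Exact Algorithms}\label{sec:alg}

We use two standard facts about a graph $K$ with $n$ vertices. First, a tree decomposition of width at most $2\tw(K)+1$ can be computed in time $2^{O(\tw(K))}n$~\cite{Kor21}. Second, dynamic programming on this decomposition finds a minimum vertex cover, or a smallest set that dominates a prescribed set of vertices, in time $2^{O(\tw(K))}n$~\cite[Section~7.3]{CFK15}.

\subsection{Minimum Dominating Set}

The algorithm finds the redundant vertices and builds $G^-$. It returns a smallest set that dominates all non-redundant vertices in $G^-$.

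\begin{proof}[Proof of Theorem~\ref{thm:ds}]
Let $v$ be redundant because of $z$. Then $z$ is not redundant, since $\deg(z)\le L$, and every set that meets $N[z]$ also meets $N[v]$. So a set dominates $G$ if and only if it dominates all non-redundant vertices. These vertices have the same neighborhoods in $G$ and $G^-$. Hence the algorithm is correct on every graph.

To find the redundant vertices, we test $N[z]\subseteq N[v]$ for every $z$ of degree at most $L$ and every neighbor $v$ of $z$. As $G$ has $O(nL)$ edges w.h.p., building $G^-$ takes time $nL^{O(1)}$. By Theorem~\ref{thm:dswidth}, the remaining steps take time $2^{O(\kappa)}n=n^{1+O(1/\log\log n)}$.
\end{proof}

\subsection{Maximum Independent Set and Vertex Cover}

On input $H$, consider the linear program
\[
\min\sum_va_v\quad\text{subject to}\quad a_u+a_v\ge1\ \text{ for } uv\in E(H),\qquad a\ge0 .
\]
By the theorem of Nemhauser and Trotter~\cite{NT75}, one maximum bipartite matching computation yields an optimal solution with values in $\{0,\frac12,1\}$. Moreover, let $Q=\{v:a_v=\frac12\}$. Then the vertices with $a_v=1$, together with any minimum vertex cover of $H[Q]$, form a minimum vertex cover of $H$. Our algorithm computes $a$ and solves $H[Q]$ by dynamic programming.

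\begin{proof}[Proof of Theorem~\ref{thm:vc}]
Let $H$ be admissible. W.h.p.\ it has $O(nL)$ edges, so the matching can be found deterministically in time $n^{1+o(1)}$~\cite{BCK23}.

Suppose that $Q$ has a witness $Z$. Frozen edges belong to $H$, so every $z\in Z$ has a neighbor of value $\frac12$, and thus $a_z\ge\frac12$. Set the values on $Z$ to $0$ and the values on its neighborhood $N(Z)$ in $G$ to $1$. The result is feasible, because $Z$ is independent. The objective drops by at least $|Z|/2-|N(Z)|>0$, which contradicts optimality.

So $Q$ is witness-free. Since $H[Q]$ is a subgraph of $G[Q]$, Theorem~\ref{thm:vcwidth} gives the three running times. The complement of the cover is a maximum independent set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:greedy}]
For large $C$, a vertex $v$ of degree at least $C\log n$ has weight at least $M$ by Lemma~\ref{lem:typical}(d). By Lemma~\ref{lem:heavy}(a), the set $\{v\}$ has a witness $Z$. A vertex cover that omits $v$ contains $Z$. Replacing $Z$ by $N(Z)$ gives a smaller cover.
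\end{proof}

\section{Hardness above Temperature One Half}

In this section $1/2<T<1$ and $\delta=1/T\in(1,2)$. We show that the adversary can isolate a subdivision of any given subcubic graph, that is, any graph of maximum degree at most $3$, with almost $n^{2-\delta}$ vertices.

\subsection{Embedding Subcubic Graphs}

The first lemma is a variant of known results on minors in expanders~\cite{PRS94,Kri19}. We include its proof for completeness.

\begin{lemma}\label{lem:minor}
Let $s$ be sufficiently large. Let $\Gamma$ be a graph with at least $6s$ vertices in which any two disjoint sets of $s$ vertices are joined by an edge. Then every subcubic graph $F$ with at most $s/(5\log_2s)$ vertices is a minor of $\Gamma$, and its branch sets can be found in polynomial time.
\end{lemma}

\begin{proof}
We maintain a partition of $V(\Gamma)$ into a discarded set $D$, a free set $U$, and branch sets that represent an induced subgraph of $F$. Each branch set has at most $5\log_2s$ vertices, and $|N(D)\cap U|\le|D|$. Initially all vertices are free.

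In each round we pick a vertex $i$ of $F$ without a branch set. If the branch set of some neighbor of $i$ has no neighbor in $U$, we move this branch set to $D$ and end the round. Otherwise we choose a free neighbor of each of these at most three branch sets, or one arbitrary free vertex if there are no such branch sets. We grow breadth-first balls in $\Gamma[U]$ around the chosen vertices.

If a ball $X$ has $|X|<s$ and $|N(X)\cap U|\le|X|$, we move $X$ to $D$ and end the round. Otherwise all balls reach size $s$ within radius $\lceil\log_2s\rceil$, so any two of them intersect or are adjacent. Then at most two shortest paths connect the chosen vertices, using at most $4\lceil\log_2s\rceil+3\le5\log_2s$ vertices. These vertices form the branch set of $i$. Every step preserves the invariants.

We claim that $|D|<s$ throughout. When this first fails, we have $|D|\le2s$, and the branch sets contain at most $s$ vertices in total. So $|U\setminus N(D)|\ge6s-2s-s-2s=s$, although this set has no edge to $D$. This is a contradiction. In particular, $U$ never becomes empty. Every round shrinks $U$ or enlarges $D$, so after at most $2|V(\Gamma)|$ rounds all vertices of $F$ have branch sets.
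\end{proof}

\begin{lemma}\label{lem:embed}
There are constants $\eps_0,c>0$ and a polynomial-time adversary with the following property. Let $\eps\le\eps_0$ and $k\in\{2,3\}$, and let $F$ be a subcubic graph with at most $cn^{2-\delta}/L^5$ vertices. With probability at least $0.98$, the adversary finds an admissible subgraph $H$ and a union $S$ of components of $H$ such that $S$ is a subdivision of $F$ in which the number of new vertices on each edge is a multiple of $k$.
\end{lemma}

\begin{proof}
\emph{Cells.} Let $t$ be a large constant. Cut the circle into $N$ equal cells, where $N$ is a power of two and the cell length lies in $[t^{1+\gamma/2},2t^{1+\gamma/2})$. Call a vertex \emph{usable} if its weight lies in $[t,2t]$. The number of usable vertices in a cell is binomial with mean $\Theta(t^{1-\gamma/2})$. By~\eqref{eq:lower}, two usable vertices within a run of $j$ consecutive cells satisfy $\sigma_{uv}=O(jt^{\gamma/2-1})$. Since $\gamma<2$, their odds of being adjacent are
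\[
\frac{p_{uv}}{1-p_{uv}}=\sigma_{uv}^{-\delta}\ge\frac{2A}{j^\delta},
\]
where $A=A(t)$ tends to infinity with $t$.

A cell is \emph{good} if it has at least four usable vertices, and the four with the smallest indices form a clique and have no frozen edges. We call one of them the \emph{anchor}, one the \emph{port}, and the other two the \emph{spares}. A usable vertex has $O(\eps t)$ frozen edges in expectation. If we first take $t$ large and then $\eps_0\le1/2$ small, each cell is good with probability at least $0.999$.

Condition on the coordinates, the set of frozen edges, and the edges inside cells. Pairs of chosen vertices in different good cells remain independent, and their odds are multiplied by $1-\eps$. Within a run of $j$ cells, such a pair is therefore non-adjacent with probability at most
\[
(1+A/j^\delta)^{-1}\le(1+A)^{-1/j^\delta}.
\]

\emph{Clusters.} Group the cells dyadically, so that a block of level $i$ consists of $2^i$ consecutive cells. Let $\theta_i=10^{-3}(i+1)^{-2}$. We give each block a \emph{cluster}. This is a set of good cells that is either empty, or has size at least $\theta_i2^i$ and anchors that induce a connected graph.

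At level $0$ the cluster is the cell itself if it is good, and empty otherwise. At level $i+1$ we take the union of the clusters of the two halves. We replace it by the empty set if it has fewer than $\theta_{i+1}2^{i+1}$ cells, or if both parts are nonempty and no edge joins their anchors. The pairs between the two halves have not been examined before. So the second case has conditional probability at most
\[
f_i=(1+A)^{-\theta_i^24^i/2^{(i+1)\delta}} .
\]
As $\delta<2$, we have $\sum_if_i\le10^{-3}$ if $t$ is large enough. At any fixed level, the expected fraction of cells outside the clusters is thus at most $10^{-3}+\sum_i\theta_i+\sum_if_i<0.004$. By Markov's inequality, with probability at least $0.99$ at least half of the blocks of that level have a nonempty cluster.

\emph{The cluster graph.} We use the level with $P$ blocks, where $P$ is the largest power of two below $c'n^{2-\delta}/L^4$ and $c'$ is a small constant. Condition also on the edges between anchors, and assume that at least $P/2$ clusters are nonempty. Each of them has $\Omega(N/(PL^2))$ cells. Call two ports \emph{distant} if their cells are at distance at least $n/100$. Distant ports are adjacent independently, with probability $\Theta(n^{-\delta})$.

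Let $s=\lfloor P/12\rfloor$, and take two disjoint families of $s$ nonempty clusters. Each block is within distance $n/100$ of at most $P/50+O(1)$ blocks. So there are $\Omega(N^2/L^4)$ distant pairs of ports between the two families. The expected number of edges among these pairs is $\Omega(n^{2-\delta}/L^4)$, which is at least $20P$ for small $c'$. By Chernoff's bound there are at least $10P$ such edges, except with probability $e^{-2.5P}$. There are at most $3^P$ pairs of families, so with probability $1-o(1)$ this holds for all of them.

The expected number of pairs of edges between distant ports that share an endpoint is $O(n^{3-2\delta})=o(P)$, since $\delta>1$. Ignore all edges in such pairs. With probability $1-o(1)$ this removes fewer than $P$ edges. The remaining edges form a matching on the ports. They define a graph $\Gamma$ on the nonempty clusters that satisfies the assumption of Lemma~\ref{lem:minor}. For small $c$ we thus find $F$ as a minor of $\Gamma$.

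\emph{The subdivision.} Each edge of $\Gamma$ corresponds to a path anchor--port--port--anchor in $G$, and these paths are vertex-disjoint. So each branch set in $\Gamma$ yields a connected subgraph of $G$, formed by the anchors of its clusters and the paths of its internal edges. For each edge of $F$, choose one such path between the two branch sets.

In each branch set, take a minimal tree that connects the at most three anchors where chosen paths end. This tree has a vertex from which internally disjoint, possibly trivial, paths lead to these anchors. For an isolated vertex of $F$, take any anchor. Together with the chosen paths we obtain a subdivision of $F$.

Each chosen path can be lengthened by one or two vertices, by inserting spares between an anchor and its port. So we can make the number of new vertices on each edge a multiple of $k$. Let $S$ be the resulting subdivision. Its vertices have no frozen edges, so the adversary may delete all edges at $V(S)$ that do not belong to $S$.
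\end{proof}

\subsection{Dominating Set, Independent Set and Vertex Cover}

\begin{lemma}[Folklore]\label{lem:subdiv}
Subdividing an edge by two vertices raises the size of a minimum vertex cover by exactly one. Subdividing an edge by three vertices raises the size of a minimum dominating set by exactly one.
\end{lemma}

\begin{proof}
Replace $uv$ by the path $u,a,b,v$. An old cover contains, say, $u$, and we add $b$. Conversely, a new cover contains $a$ or $b$. If it contains only $a$, then it contains $v$, and we drop $a$. The case of $b$ is symmetric. If it contains both, we replace them by $u$.

Now replace $uv$ by the path $u,a,b,c,v$. To an old dominating set we add $c$ if it contains $u$, otherwise $a$ if it contains $v$, and otherwise $b$. Conversely, a new dominating set meets $\{a,b,c\}$. If it contains at least two of these vertices, we replace them by $u$. If it contains exactly one, we drop it. This is safe, because a set that contains only $a$ also contains $v$, and one that contains only $c$ also contains $u$.
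\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
MVC and MDS are NP-hard on subcubic graphs. By the Sparsification Lemma~\cite{IPZ01} and the standard linear-size reductions (see~\cite{AK00}), under randomized ETH they have no $2^{o(f)}$-time algorithm on subcubic graphs with $f$ vertices.

Given such a graph $F$, choose $n=f^{O(1)}$ with $f\le cn^{2-\delta}/L^5=O(f)$. Sample $G$ and its frozen edges. The adversary only needs to know the edges, the frozen edges, and the cells of the usable vertices. These data can be sampled in polynomial time up to an error of $o(1)$ in total variation.

Run the adversary of Lemma~\ref{lem:embed}, with $k=2$ for MVC and MIS and with $k=3$ for MDS. Then run the assumed algorithm on $H$. With probability at least $2/3-0.02-o(1)>0.6$, the embedding succeeds and the algorithm returns an optimal solution. Since $S$ is a union of components, the restriction of this solution to $S$ is optimal for $S$. For MIS we pass to the complement. By Lemma~\ref{lem:subdiv}, subtracting $(|V(S)|-f)/k$ from its size gives the optimum of $F$.

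A polynomial running time would therefore imply $\mathrm{NP}\subseteq\mathrm{BPP}$. A running time of $2^{o(n^{2-\delta}/L^5)}=2^{o(f)}$ would refute randomized ETH.
\end{proof}

\end{document}
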